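\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\bigO{{\cal O}}
\def\sech{{\rm sech}}
\def\pv{{\rm p.v.}\!}
\newcommand{\e}{\epsilon}
\newcommand{\lb}{\lambda}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Vacuum and soliton trains in the nonlinear stage of modulational instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study generic compactly supported perturbations of the plane wave $e^{it}$ for the focusing nonlinear Schr\"odinger equation $iu_t+\frac12u_{xx}+|u|^2u=0$. Their long-time behavior is known along rays $x/t\neq0$, but not at the center of the oscillatory wedge, where the perturbation was created. We determine it for $|x|=o(\sqrt t)$ by Riemann-Hilbert methods. The plane wave disappears: at every fixed $x$ the solution decays like $t^{-1/2}$. The resulting vacuum lies between two trains of solitons of amplitude $2$ and alternating sign, the $n$-th of which is at distance $(n+\frac34)\ln t+\bigO(1)$ from the origin. All positions and phases are given explicitly.
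\end{abstract}

\section{Introduction}

The subject of this paper is the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
iu_t+\tfrac12u_{xx}+|u|^2u=0,\qquad u(x,0)=u_0(x),
\end{equation}
with $u_0=1$ outside a bounded interval. The plane wave $e^{it}$ is linearly unstable to all wave numbers between $0$ and $2$. The problem of the nonlinear stage of this modulational instability asks what a localized perturbation turns into as $t\to\infty$.

Using Whitham theory, El, Gurevich, Khodorovskii and Krylov \cite{EGKK} predicted an expanding wedge of oscillations, which has since been observed in optical fibers \cite{KSER}. The rigorous analysis is due to Biondini and Mantzavinos \cite{BM}; discrete spectrum was added in \cite{BLM2}. Along rays with $|x|>2\sqrt2\,t$ the solution remains a plane wave. Along rays with $0<|x|<2\sqrt2\,t$ it is a modulated elliptic wave,
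\begin{equation}\label{elliptic}
|u(x,t)|^2\simeq(1+\Im\alpha)^2-4\,\Im\alpha\;{\rm sn}^2(\Theta(x,t);m),\qquad m=\frac{4\,\Im\alpha}{|\alpha+i|^2},
\end{equation}
where the branch point $\alpha$ depends on $x/t$.

This description breaks down at the two edges of the wedge and at its center. The edges are governed by the second Painlev\'e equation; see the recent work \cite{ZGXJ} on the two-component system, where the elliptic asymptotics are again stated for $x/t$ bounded away from $0$. As far as we know, no rigorous result is available when $x/t\to0$. This region contains every fixed $x$, so that the fate of the perturbation at its own location has remained open.

Formally, $\alpha\to i$ and $m\to1$ as $x/t\to0$, and (\ref{elliptic}) degenerates to $4\,\sech^2\Theta$. From this limit and from numerical simulations, Biondini, Li and Mantzavinos \cite{BLM1} predicted that the solution tends to an ensemble of ordinary $\sech$-shaped solitons, and not of breathers on a nonzero background. The limit is taken outside the range in which (\ref{elliptic}) has been proved. Our aim is to prove the prediction and to locate the solitons.

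\medskip

The answer depends on $u_0$ through one scalar function. Let $u_0-1$ be supported in $[-d,d]$. For $\lb^2=k^2+1$ and $k\ne-i$, put $s=\lb-k$, and let $f(k,\lb)$ and $g(k,\lb)$ be the solutions of
\begin{equation}\label{ZS}
\psi_x=\mat{-ik}{u_0}{-\bar u_0}{ik}\psi
\end{equation}
such that
\begin{equation}\label{Jost}
f=\frac{e^{-i\lb x}}{1+is}\binom{1}{-is}\quad\mbox{for $x\le-d$},\qquad
g=\frac{e^{i\lb x}}{1+is}\binom{-is}{1}\quad\mbox{for $x\ge d$}.
\end{equation}
We define
\begin{equation}\label{Delta}
\Delta(y)=\begin{cases}
\det\big(f(iy,-\sqrt{1-y^2}),\,g(iy,\sqrt{1-y^2})\big),&0\le y\le1,\\[1ex]
\det\big(f(iy,i\sqrt{y^2-1}),\,g(iy,i\sqrt{y^2-1})\big),&y\ge1.
\end{cases}
\end{equation}
This function is continuous and tends to $1$ as $y\to\infty$.

\begin{assumptions}\label{ass}\
\begin{itemize}
\item[(a)] $u_0-1$ is smooth, complex-valued, and supported in $[-d,d]$,
\item[(b)] $\Delta(y)\neq0$ for all $y\ge0$.
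\end{itemize}
\end{assumptions}
A zero with $y>1$ is an eigenvalue of (\ref{ZS}) on the imaginary axis, that is, a breather at rest. A zero with $y<1$ is a zero of the reflection coefficient in the unstable band, and $\Delta(1)=0$ is a resonance at the branch point. Nothing is assumed about the spectrum off the imaginary axis, and $u_0-1$ need not be small.

\begin{proposition}\label{prop generic}
Condition (b) holds on an open and dense subset of the data satisfying (a), in the $C^\infty$ topology.
\end{proposition}

Throughout, $u$ is the global smooth solution of (\ref{NLS}) that the inverse scattering transform attaches to $u_0$ \cite{BiM}. The proofs apply equally to any smooth solution for which $u-e^{it}$ is of Schwartz class in $x$, locally uniformly in $t$. Let $\ell(y)$ be the continuous branch of $\ln\Delta(y)$ with $\ell(\infty)=0$, and set
\begin{align}
&\label{xi}\xi_\pm=\frac12\Re\ell(1)\pm\frac1\pi\,\pv\int_0^\infty\frac{\Im\ell(y)}{1-y^2}\,dy,\\
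&\label{phi}\varphi_\pm=\frac{5\pi}4\mp\Im\ell(1)+\frac2\pi\,\pv\int_0^\infty\frac{y\,\Re\ell(y)}{1-y^2}\,dy,\\
&\label{Xn}X_n(t)=\Big(n+\frac34\Big)\ln(8t)-\frac12\ln\frac{n!\,\Gamma(n+\frac32)}{2\pi}.
\end{align}

\begin{theorem}\label{main}
Under Assumptions \ref{ass}, there is $b>0$ such that, as $t\to\infty$,
\begin{multline}\label{expansion}
u(x,t)=2e^{2it}\sum_\pm e^{i\varphi_\pm}\sum_{0\le n\le t}(-1)^n\,\sech\big(2(\pm x-X_n(t)-\xi_\pm)\big)\\
+\bigO\left(\sqrt{\frac{1+|x|}t}+\frac{x^2}t\right),
\end{multline}
uniformly for $|x|\le b\sqrt t$.
\end{theorem}

\begin{theorem}\label{center}
Under Assumptions \ref{ass}, the number $\nu=-\frac1\pi\ln|\Delta(0)|$ is non-negative. There is a constant $A\in\mathbb C$ with $|A|^2=\nu$ such that, uniformly for bounded $x$,
\begin{equation}\label{decay}
u(x,t)=A\,t^{-\frac12+i\nu}+\bigO\left(\frac{\ln t}t\right),\qquad\mbox{as $t\to\infty$.}
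\end{equation}
\end{theorem}

\begin{remark}
Each term in (\ref{expansion}) has the form of the soliton $2e^{2it}\sech(2x)$ on the \emph{zero} background. The error tends to zero for $|x|=o(\sqrt t)$, a range that contains an unbounded number of solitons. Between the two trains, $u\to0$ uniformly for $|x|\le c\ln t$ if $c<\frac34$. The amplitudes, the spacings and the alternation of signs do not depend on $u_0$. Each train remembers the initial data through one translation and one phase.
\end{remark}

\begin{remark}
By (\ref{Xn}),
\begin{equation}\label{gap}
X_{n+1}-X_n=\ln\frac{8t}{\sqrt{(n+1)(n+\frac32)}}.
\end{equation}
Hence $\ddot X_n=32\big(e^{-2(X_n-X_{n-1})}-e^{-2(X_{n+1}-X_n)}\big)$, the first term being absent for $n=0$. This agrees with the known force between solitons of amplitude $2$ and opposite sign \cite{Gordon}.
\end{remark}

\begin{remark}
Two cases are not covered. One is the range $\sqrt t\ll|x|\ll t$, between (\ref{expansion}) and (\ref{elliptic}). The other consists of the non-generic data for which $\Delta$ has a zero. These include real-valued $u_0$, for which $\Delta(0)=0$.
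\end{remark}

\begin{remark}
The central idea comes from the analysis by Claeys and Grava \cite{CG} of the trailing edge for the Korteweg-de Vries equation with small dispersion, which builds on the birth of a cut in random matrix theory \cite{BL}. One uses a local parametrix made of orthogonal polynomials whose degree jumps with $x$, and corrects the outside parametrix by a pole near each jump. Every jump produces a soliton. With Laguerre polynomials, this idea has been applied to the fronts generated by step-like data \cite{BMi,KM}, whose solitons go back to Khruslov \cite{Kh}. In those problems the solitons travel into a background that is present from the start. Here the vacuum is created by the instability. We exhibit it by moving all scattering data to the imaginary axis, using the Jost solutions from the right in one half plane and those from the left in the other (compare \cite{GT}). We also let the degree grow with $t$, and we have to control a second jump that ends at the same point.
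\end{remark}

Section \ref{section 2} collects the properties of the Jost solutions and contains the proof of Proposition \ref{prop generic}. In Section \ref{section 3} we construct a Riemann-Hilbert (RH) problem and analyze it by the steepest descent method of Deift and Zhou \cite{DZ}.

\section{Jost solutions and the function $\Delta$}\label{section 2}

\subsection{Jost solutions}
Equation (\ref{NLS}) is the compatibility condition of
\begin{equation}\label{Lax}
\psi_x=(-ik\sigma_3+Q)\psi,\qquad
\psi_t=\Big(-ik^2\sigma_3+kQ+\tfrac i2\sigma_3(Q_x-Q^2)\Big)\psi,
\end{equation}
where $Q=\left(\begin{smallmatrix}0&u\\-\bar u&0\end{smallmatrix}\right)$. We extend $f$ and $g$ to $t\geq0$ as solutions of (\ref{Lax}). As in \cite{BiM}, we use that the fundamental solution normalized at $(x,t)=(0,0)$ is entire in $k$. It follows that $f$ and $g$ are analytic on the surface $\lb^2=k^2+1$, except at $k=-i$. Wronskians do not depend on $x$ or $t$.

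Let $\lb(k)$ be the branch that is analytic in $\mathbb C\setminus[-i,i]$ with $\lb(k)\sim k$ at infinity, and write $f(k)=f(k,\lb(k))$, $g(k)=g(k,\lb(k))$. If $\psi(k)$ solves (\ref{Lax}), so does
\[
\psi^*(k)=\big(\overline{\psi_2(\bar k)},\,-\overline{\psi_1(\bar k)}\big)^T.
\]
Evaluating Wronskians at $x=\pm d$, $t=0$ with (\ref{Jost}), we find
\begin{align}
&\label{W1}\det(g^*,g)=\det(f^*,f)=1,\\
&\label{W2}\det\big(g(k,\lb),g(k,-\lb)\big)=\det\big(f(k,-\lb),f(k,\lb)\big)=\frac{\lb}{k+i}.
\end{align}

We need one fact from scattering theory \cite{BK,BiM}. With $\theta(k)=kx+k^2t$ and $x,t$ fixed,
\begin{equation}\label{large k}
\big(f(k),g(k)\big)e^{i\theta\sigma_3}=I+\frac1{2ik}\mat{*}{u}{\bar u}{*}+\bigO(k^{-2}),\qquad k\to\infty,\quad\Im k\ge0.
\end{equation}
For the solution constructed in \cite{BiM}, this is the normalization of its RH problem. For a solution with $u-e^{it}$ of Schwartz class, it is the usual expansion of the Jost solutions of $u(\cdot,t)$. Using (\ref{large k}) at $x=\pm d$, $t=0$, we obtain in the same limit
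\begin{equation}\label{ab}
a:=\det(f,g)=1+\bigO(k^{-1}),\qquad |\det(g^*,f)|+|\det(f^*,g)|=\bigO\big(|k|^{-1}e^{2d\,\Im k}\big).
\end{equation}

\subsection{Properties of $\Delta$}\label{section Delta}
We use subscripts L and R for boundary values on the imaginary axis from the left and from the right. Then $\Delta(y)=\det(f_{\rm L}(iy),g_{\rm R}(iy))$. This function is smooth for $y\ne1$ and H\"older continuous with exponent $\frac12$ at $y=1$. By (\ref{ab}) and Cauchy's estimates, $\ell(y)=\bigO(y^{-1})$ and $\ell'(y)=\bigO(y^{-2})$ as $y\to\infty$.

The map $\psi(x)\mapsto(\overline{\psi_2(-x)},\overline{\psi_1(-x)})^T$ takes solutions of (\ref{ZS}) at $k$ to solutions at $-\bar k$ for the potential $u_0(-x)$, and it interchanges $f$ and $g$. Reflection in $x$ therefore replaces $\Delta$ by $\bar\Delta$. It interchanges $\xi_+$ with $\xi_-$ and $\varphi_+$ with $\varphi_-$, so it is enough to prove Theorem \ref{main} for $x\ge0$.

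\begin{proof}[Proof of Proposition \ref{prop generic}]
The function $\Delta$ depends continuously on $(y,u_0)$, and it tends to $1$ as $y\to\infty$ locally uniformly in $u_0$. This gives openness.

For density we may assume $u_0\not\equiv1$. The derivative of $\Delta(y)$ in the direction of a perturbation $v$ of $u_0$ is
\[
\int_{-d}^d\big(v f_2g_2+\bar v f_1g_1\big)dx.
\]
We claim that this real-linear map is onto $\mathbb C$ if $\Delta(y)=0$. In that case $g$ is a nonzero multiple of $f$. If the map is not onto, there is $c\neq0$ with $cf_2^2+\overline{cf_1^2}=0$ on $[-d,d]$. Since $f$ does not vanish, $f_2=\gamma\bar f_1$ with a constant $\gamma$ of modulus one. The first row of (\ref{ZS}), with $k=iy$, then gives $f_2'=yf_2+\bar u_0f_1$, while the second row gives $f_2'=-yf_2-\bar u_0f_1$. Hence $f$ and $u_0$ are constant on $[-d,d]$, a contradiction.

The zero set of $\Delta$ is compact. We can therefore choose $v_1,\dots,v_m$ such that, for the family $u_0+\sum p_jv_j$ with small $p\in\mathbb R^m$, the differential of $\Delta$ with respect to $p$ is onto at every zero. On the arcs $y=\sin\tau$ and $y=\cosh\tau$, the function $\Delta$ is smooth in $(\tau,p)$ and extends smoothly beyond the endpoints. Its zeros thus lie in two manifolds of dimension $m-1$, whose projections to $\mathbb R^m$ have measure zero.
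\end{proof}

\section{Asymptotic analysis of the RH problem}\label{section 3}

From now on Assumptions \ref{ass} hold, $t$ is large, and $|x|\le b\sqrt t$, where the small constant $b$ will be fixed in Section \ref{section final}. Constants $C,c>0$ and implied constants depend only on $u_0$. A matrix function $M$ is called symmetric if $M(k)=\sigma_2\overline{M(\bar k)}\sigma_2$.

\subsection{The function $\delta$}
For $k\notin i\mathbb R$, let
\begin{equation}
\delta(k)=\exp\left\{\frac1{2\pi}\int_0^\infty\left(\frac{\ell(y)}{iy-k}+\frac{\overline{\ell(y)}}{iy+k}\right)dy\right\}.
\end{equation}
Then $\overline{\delta(\bar k)}=1/\delta(k)$, and $\delta\to1$ uniformly as $k\to\infty$. The Plemelj formulas give
\begin{equation}\label{delta jump}
\delta_{\rm L}(iy)=\Delta(y)\,\delta_{\rm R}(iy)\quad\mbox{for $y>0$},\qquad
\delta_{\rm R}(i)^2=e^{-2\xi_+}e^{i(\varphi_+-\frac{5\pi}4)}.
\end{equation}
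Near $i$, the function $\delta$ is H\"older continuous with exponent $\frac12$ on each side of the axis. To describe it near $0$, we subtract $\ell(0)$ from $\ell(y)$ on $[0,1]$ and integrate the constant explicitly. This gives, for some real $\vartheta$,
\begin{equation}\label{delta0}
\delta(k)=e^{i\vartheta\mp\frac i2\Im\ell(0)}(\pm k)^{-i\nu}\big(1+\bigO(k\ln|k|)\big),\qquad\pm\Re k>0.
\end{equation}
In particular $\delta$ and $1/\delta$ are bounded.

\subsection{Opening of lenses}
For a small $\eta\in(0,\frac14)$, define the lens $\Omega=\Omega_0\cup\Omega_1$ by
\[
\Omega_0=\{|\Re k|<\min(\eta,\Im k),\ \Im k<1\},\qquad \Omega_1=\{|\Re k|<\eta,\ \Im k>1\}.
\]
Its boundary consists of the bar $[i-\eta,i+\eta]$, oriented to the right, and of two curves $\Sigma_{\rm R}$ and $\Sigma_{\rm L}$. These leave the origin at the angles $\frac\pi4$ and $\frac{3\pi}4$, continue along $\Re k=\eta$ and $\Re k=-\eta$ respectively, and are oriented upwards. Let $\Sigma$ be the union of $\partial\Omega$ and its complex conjugate.

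With $\omega=\sqrt{1+k^2}$ the principal branch, set
\[
(\hat f,\hat g)=\begin{cases}\big(f(k,-\omega),g(k,\omega)\big),&k\in\Omega_0,\\ \big(f(k),g(k)\big),&k\in\Omega_1,\end{cases}
\qquad \hat a=\det(\hat f,\hat g).
\]
These functions are analytic in $\Omega$. We have $\hat f=f$ for $\Re k<0$, $\hat g=g$ for $\Re k>0$, and $\hat a(iy)=\Delta(y)$. By Assumption (b) and (\ref{ab}), we can fix $\eta$ so small that $\hat a$ is bounded away from zero in $\Omega$. For $\Im k>0$ we define
\begin{equation}\label{def T}
T(k)e^{-i\theta\sigma_3}=\begin{cases}
(g^*/\delta,\ g\delta),&\Re k>0,\ k\notin\overline\Omega,\\
(\hat f/(\hat a\delta),\ g\delta),&\Re k>0,\ k\in\Omega,\\
(f/\delta,\ \hat g\delta/\hat a),&\Re k<0,\ k\in\Omega,\\
(f/\delta,\ -f^*\delta),&\Re k<0,\ k\notin\overline\Omega,
\end{cases}
\end{equation}
and we extend $T$ to the lower half plane by symmetry.

\subsubsection*{RH problem for $T$}
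\begin{itemize}
\item[(a)] $T$ is analytic and bounded in $\mathbb C\setminus\Sigma$, it is symmetric, and $\det T=1$.
\item[(b)] $T_+=T_-v_T$, where in the upper half plane
\begin{align}
&\label{vT1}v_T=\mat10{r_{\rm R}\delta^{-2}e^{2i\theta}}1\ \mbox{on $\Sigma_{\rm R}$},&&v_T=\mat1{r_{\rm L}\delta^2e^{-2i\theta}}01\ \mbox{on $\Sigma_{\rm L}$},\\
&\label{vT2}v_T=\mat10V1\ \mbox{on $(i,i+\eta)$},&&v_T=\mat1W01\ \mbox{on $(i-\eta,i)$},
\end{align}
with
\begin{equation}\label{rVW}
r_{\rm R}=\frac{\det(g^*,\hat f)}{\hat a},\quad r_{\rm L}=-\frac{\det(f^*,\hat g)}{\hat a},\quad
V=\frac{\lb\,\delta^{-2}e^{2i\theta}}{(k+i)\hat a_+\hat a_-},\quad W=\frac{\lb\,\delta^{2}e^{-2i\theta}}{(k+i)\hat a_+\hat a_-}.
\end{equation}
\item[(c)] $T(k)\to I$ as $k\to\infty$, and $u(x,t)=2i\lim kT_{12}(k)$ along $\arg k=\frac\pi4$.
\end{itemize}

Let us verify these conditions. The determinant is $1$ by (\ref{W1}). The first and last expressions in (\ref{def T}) are themselves symmetric, so there is no jump on $\mathbb R$. The two middle ones agree on the imaginary axis by (\ref{delta jump}).

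In the right half plane, (\ref{def T}) has the form $(h/\delta,g\delta)$ with $\det(h,g)=1$. Two such vectors satisfy $h_+=h_-+\det(h_-,h_+)g$. In the left half plane the form is $(f/\delta,h\delta)$ with $\det(f,h)=1$, and $h_+=h_-+\det(h_+,h_-)f$. Together with (\ref{W2}), this gives (b).

Inside the lens, (c) follows from (\ref{large k}). Outside it, we use $g^*=f/a-\det(g^*,f)g/a$ and the analogous formula for $f^*$. The additional terms tend to zero by (\ref{ab}), because
\begin{equation}\label{sign}
|e^{\pm2i\theta(k)}|\le e^{-2\Im k\,(2t|\Re k|-|x|)}\qquad\mbox{for $\pm\Re k\geq0$, $\Im k\ge0$},
\end{equation}
and $2\eta t\ge|x|+d$.

\medskip

Let $U_0$, $U_i$, $U_{-i}$ be the disks of radius $\eta/2$ around $0$, $i$, $-i$. By (\ref{ab}) and (\ref{sign}),
\begin{equation}\label{outer}
v_T(k)=I+\bigO(e^{-ct(1+|k|)})\qquad\mbox{on $\Sigma$ outside the three disks.}
\end{equation}
On the bar we write $k=i+z$ with $z$ real, so that $-2i\theta=2x+2it+4tz-2ixz-2itz^2$. As $z\uparrow0$ we have $\lb/(k+i)=e^{\pi i/4}\sqrt{|z|/2}\,(1+\bigO(z))$. Moreover $\hat a_\pm=\Delta(1)+\bigO(|z|^{1/2})$. Using (\ref{delta jump}), we obtain
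\begin{align}
&\label{W}W=\gamma\,e^{2x+2it}|z|^{\frac12}e^{-4t|z|}e^{-2ixz-2itz^2}\big(1+\bigO(|z|^{\frac12})\big),\qquad\gamma=\frac{e^{\pi i/4}}{\sqrt2}\,\delta_{\rm R}(i)^2,\\
&\label{V}|V|\le Ce^{-2x}z^{\frac12}e^{-4tz}.
\end{align}
For bounded $x$ these jumps are small, which explains the vacuum. For $x$ of order $\ln t$ or larger, the Laguerre-type weight $W$ becomes large.

\subsection{Outside parametrix}\label{section out}
In Sections \ref{section out}--\ref{section imp} we assume $x\ge0$ and write
\begin{equation}
X=1+x,\qquad\e=\sqrt{X/t}+X^2/t,\qquad x_j=X_j(t)+\xi_+.
\end{equation}
Note that $\e$ is small if $b$ is small and $t$ is large. By (\ref{gap}), $x_{j+1}-x_j\ge1$ for $j\le t$, and $x_0>0$. Let $n\ge0$ be the integer determined by
\begin{equation}\label{def n}
x_{n-1}<x\le x_n,\qquad x_{-1}:=-\infty.
\end{equation}
Then $n\le X$. Our first approximation of $T$ away from the disks is
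\begin{equation}
P^{(\infty)}(k)=B(k)^{n\sigma_3},\qquad B(k)=\frac{k-i}{k+i},
\end{equation}
which is symmetric. The matrix $S=TB^{-n\sigma_3}$ has the jumps of $T$, with the off-diagonal entries multiplied by $B^{\pm2n}$. Since $n=\bigO(\sqrt t)$, estimate (\ref{outer}) also holds for $v_S$.

We will need the numbers
\begin{equation}\label{cj}
\kappa_j=\gamma\,e^{2x+2it}(2i)^{-2j},\qquad c_j=\frac i{2\pi}\,\kappa_j\,\frac{j!\,\Gamma(j+\frac32)}{(4t)^{2j+3/2}}.
\end{equation}
By (\ref{Xn}) and (\ref{delta jump}),
\begin{equation}\label{cj2}
ic_j=2(-1)^je^{2it+i\varphi_+}e^{2(x-x_j)}.
\end{equation}
With the convention $1/c_{-1}=0$, it follows from (\ref{def n}) and (\ref{gap}) that
\begin{equation}\label{c bounds}
|c_n|\le2,\qquad|4/c_{n-1}|\le2,\qquad|c_n/c_{n-1}|\le Cn^2/t^2.
\end{equation}

\subsection{Local parametrix near $0$}\label{section zero}
By (\ref{W1}), $f_0=f(0,-1)$ and $g_0=g(0,1)$ are unit vectors in $\mathbb C^2$. Their inner product $p=f_0\cdot\bar g_0$ therefore satisfies $|p|^2+|\Delta(0)|^2=1$. In particular $\nu\ge0$. By (\ref{rVW}), $r_{\rm R}(0)=p/\Delta(0)$ and $r_{\rm L}(0)=-\bar p/\Delta(0)$. Put $\rho=pe^{-2i\vartheta}/|\Delta(0)|$, so that $1+|\rho|^2=e^{2\pi\nu}$. Then (\ref{delta0}) gives
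\begin{equation}\label{r0}
r_{\rm R}\delta^{-2}=\rho\,k^{2i\nu}+\bigO(k\ln|k|),\qquad r_{\rm L}\delta^2=-\frac{\bar\rho}{1+|\rho|^2}\,k^{-2i\nu}+\bigO(k\ln|k|),
\end{equation}
on $\Sigma_{\rm R}$ and $\Sigma_{\rm L}$ respectively.

These are the data of the parabolic cylinder model for the focusing NLS equation; see \cite{Its} and \cite[Appendix A]{BJM}. For $|r|^2=e^{2\pi\nu}-1$, there is a bounded symmetric matrix $m(\zeta;r)$ with determinant $1$, analytic off the rays $\arg\zeta=\pm\frac\pi4,\pm\frac{3\pi}4$, whose jumps on the outward oriented rays $\arg\zeta=\frac\pi4$ and $\arg\zeta=\frac{3\pi}4$ are
\[
\mat10{r\zeta^{2i\nu}e^{i\zeta^2/2}}1\qquad\mbox{and}\qquad\mat1{-\frac{\bar r}{1+|r|^2}\zeta^{-2i\nu}e^{-i\zeta^2/2}}01.
\]
It satisfies $m=I+m_1(r)/\zeta+\bigO(\zeta^{-2})$ with $|m_1(r)_{12}|^2=\nu$. Replacing $r$ by $e^{i\tau}r$ conjugates $m$ by $e^{-i\tau\sigma_3/2}$. We set
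\begin{equation}
P_0(k)=m\big(2\sqrt t\,k;\ \rho\,(4t)^{-i\nu}\big).
\end{equation}
Then $P_0=I+\bigO(t^{-1/2})$ on $\partial U_0$. In $U_0$, the factors $e^{\pm2ikx}B^{\mp2n}$ are $1+\bigO(X|k|e^{CX|k|})$, and $X=\bigO(\sqrt t)$. Together with (\ref{r0}), this yields
\begin{equation}\label{cross}
|v_S(k)-v_{P_0}(k)|\le C|k|\big(X+|\ln|k||\big)e^{-t|k|^2},\qquad k\in\Sigma\cap U_0.
\end{equation}

\subsection{Local parametrix near $i$}
In $U_i$, the matrix $T(k)(k+i)^{n\sigma_3}$ has the jumps (\ref{vT2}) with $W$ and $V$ replaced by
\[
W_n=(k+i)^{-2n}W,\qquad V_n=(k+i)^{2n}V.
\]
We remove the first of these with polynomials that are orthogonal with respect to $W_n$ itself. Let $\chi(z)$ be a smooth cutoff function with values in $[0,1]$, equal to $1$ for $|z|\le\eta/8$ and to $0$ for $|z|\ge\eta/4$.

\subsubsection{Orthogonal polynomials}
\begin{proposition}\label{prop OP}
For $0\le j\le n$ there is a monic polynomial $\pi_j(z)$ of degree $j$ that is orthogonal to all polynomials of lower degree with respect to $\chi W_n\,dz$ on $(-\eta/4,0)$. We have
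\begin{align}
&\label{hj}h_j:=\int\pi_j^2\,\chi W_n\,dz=\kappa_n\frac{j!\,\Gamma(j+\frac32)}{(4t)^{2j+3/2}}\big(1+\bigO(\e)\big),\\
&\label{abs}\int|\pi_j|^2|\chi W_n|\,dz\le C|h_j|,\qquad\int|z||\pi_j|^2|\chi W_n|\,dz\le C\frac Xt|h_j|,\\
&\label{pij}\pi_j(z)=z^j\big(1+\bigO(\e)\big),\qquad\mbox{for $z\in\mathbb C$, $|z|\ge\eta/8$.}
\end{align}
\end{proposition}
\begin{proof}
Put $\zeta=-4tz$ and $d\mu=\zeta^{1/2}e^{-\zeta}d\zeta$ on $(0,\infty)$. For real $z$, the number $(2i/(2i+z))^{2n}$ has modulus at most $1$ and differs from $1$ by at most $n|z|$. By (\ref{W}), the measure $\chi W_n\,dz$ thus becomes $\kappa_n(4t)^{-3/2}(1+E(\zeta))\,d\mu$, where $E$ is bounded and
\[
|E(\zeta)|\le C\left(\sqrt{\zeta/t}+X\zeta/t+\zeta^2/t\right),\qquad\zeta>0.
\]
Let $\|\cdot\|$ be the norm of $L^2(\mu)$. The three-term recurrence of the Laguerre polynomials shows that $\|\zeta p\|\le C(n+1)\|p\|$ for polynomials $p$ of degree at most $n$. Since $n\le X$, the Cauchy-Schwarz inequality gives
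\begin{equation}\label{form}
\int|E|\,|p|\,|q|\,d\mu\le C\e\|p\|\|q\|,\qquad\deg p,\ \deg q\le n.
\end{equation}
In the orthonormal Laguerre basis, the bilinear form $\int pq(1+E)d\mu$ is therefore $I+\bigO(\e)$ in operator norm. Consequently the monic orthogonal polynomial $p_j$ exists, and $\|p_j-L_j\|\le C\e\|L_j\|$. Here $L_j$ is the monic Laguerre polynomial, with $\|L_j\|^2=j!\,\Gamma(j+\frac32)$. This proves (\ref{hj}) and (\ref{abs}) for $\pi_j(z)=(-4t)^{-j}p_j(-4tz)$.

Suppose that $p_j=(\zeta-\zeta_0)q$. Orthogonality to $\bar q$ gives
\[
\zeta_0\int|q|^2(1+E)\,d\mu=\int\zeta|q|^2(1+E)\,d\mu,
\]
so $|\zeta_0|\le CX$ by (\ref{form}). All zeros of $\pi_j$ are thus $\bigO(X/t)$. As there are at most $X$ of them, (\ref{pij}) follows.
\end{proof}

\subsubsection{Construction of the parametrix}
Following \cite{FIK}, we let
\begin{equation}
Y(z)=\mat{\pi_n(z)}{q_n(z)}{-\frac{2\pi i}{h_{n-1}}\pi_{n-1}(z)}{-\frac{2\pi i}{h_{n-1}}q_{n-1}(z)},\qquad q_j(z)=\frac1{2\pi i}\int\frac{(\pi_j\chi W_n)(z')}{z'-z}\,dz',
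\end{equation}
where the second row is $(0,1)$ if $n=0$. The matrix $Y$ is locally bounded, it has determinant $1$, and $Y_+=Y_-\left(\begin{smallmatrix}1&\chi W_n\\0&1\end{smallmatrix}\right)$ on $(-\eta/4,0)$. By orthogonality,
\[
\pi_j(z)q_j(z)=\frac1{2\pi i}\int\frac{(\pi_j^2\chi W_n)(z')}{z'-z}\,dz'.
\]
On $\partial U_i$ we have $1/(z'-z)=-1/z+\bigO(z')$. Proposition \ref{prop OP} then gives $q_j=\frac i{2\pi}h_jz^{-j-1}(1+\bigO(\e))$. By (\ref{cj}) and (\ref{hj}),
\[
\frac i{2\pi}h_n=c_n\big(1+\bigO(\e)\big),\qquad-\frac{2\pi i}{h_{n-1}}=-\frac4{c_{n-1}}\big(1+\bigO(\e)\big).
\]
In view of (\ref{c bounds}), we conclude that
\begin{equation}\label{match}
Y(z)z^{-n\sigma_3}=\mat1{c_n/z}{-4/(c_{n-1}z)}1+\bigO(\e),\qquad k\in\partial U_i.
\end{equation}

\subsubsection{The remaining jumps}
The matrix $T(k+i)^{n\sigma_3}Y^{-1}$ has no jump on $(-\eta/8,0)$. On $(-\eta/2,-\eta/8)$ its jump differs from $I$ by $(1-\chi)W_n$ times a matrix that is quadratic in the first column of $Y$. By (\ref{pij}), this column is $\bigO(|z|^n)$. Hence this jump is $I+\bigO(e^{-ct})$.

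On $(0,\eta/2)$ the jump is $I+K$, with
\begin{equation}
K=V_n\mat{Y_{12}Y_{22}}{-Y_{12}^2}{Y_{22}^2}{-Y_{12}Y_{22}}.
\end{equation}
By (\ref{V}), $|V_n|\le C|\kappa_n|^{-1}z^{1/2}e^{-3tz}$. By (\ref{abs}) and the Cauchy-Schwarz inequality,
\[
|q_j(z)|^2\le C|h_j|\int_0^\infty\frac{|\kappa_n|\,r^{1/2}}{(r+z)^2}\,dr\le C|h_j||\kappa_n|z^{-1/2}.
\]
Set $\beta_1=|h_n|$. Set $\beta_2=1/|h_{n-1}|$ if $n\ge1$, and $\beta_2=t^{-1/2}e^{-2x}$ if $n=0$. In both cases we obtain
\begin{equation}\label{K}
|K_{12}|\le C\beta_1e^{-3tz},\qquad|K_{21}|\le C\beta_2e^{-3tz},\qquad|K_{11}|=|K_{22}|\le C\sqrt{\beta_1\beta_2}\,e^{-3tz},
\end{equation}
and, by (\ref{c bounds}) and (\ref{hj}),
\begin{equation}\label{beta}
\beta_1,\beta_2\le C,\qquad\sqrt{\beta_1\beta_2}\le CX/t.
\end{equation}
Near a soliton, $K$ need not be uniformly small. It does become small after conjugation by a constant matrix, and this will be enough.

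\subsection{Improvement of the outside parametrix}\label{section imp}
The right hand side of (\ref{match}) is not close to $I$ when $x$ is near $x_n$ or $x_{n-1}$. We keep the larger off-diagonal entry. If $|c_n|\ge|4/c_{n-1}|$, we put
\[
j=n,\qquad H(z)=\mat1{c_n/z}01,
\]
and otherwise
\[
j=n-1,\qquad H(z)=\mat10{-4/(c_{n-1}z)}1.
\]
By (\ref{cj2}), $x_j$ is a soliton position nearest to $x$. The discarded entry is $\bigO(X/t)$ by (\ref{c bounds}), and so
\begin{equation}\label{match2}
H(z)^{-1}Y(z)z^{-n\sigma_3}=I+\bigO(\e),\qquad k\in\partial U_i.
\end{equation}
The improved outside parametrix is $NP^{(\infty)}$, where
\begin{equation}
N(k)=\left[I+\frac1{1+|c_j|^2/4}\mat{-\frac{i|c_j|^2}{2(k+i)}}{\frac{c_j}{k-i}}{-\frac{\bar c_j}{k+i}}{\frac{i|c_j|^2}{2(k-i)}}\right]B(k)^{(j-n)\sigma_3}.
\end{equation}
At $k=i$, the residue of the second column of the matrix in brackets equals $c_j$ times the value of its first column. It follows, for both values of $j$, that $\widehat N=NH^{-1}$ is analytic in $U_i$.

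The matrix $N$ is symmetric, has determinant $1$, and is bounded outside $U_{\pm i}$ uniformly in $x$ and $t$. By the maximum principle and Cauchy's estimates, $\widehat N$ and its derivative are uniformly bounded in $U_i$. Finally, by (\ref{cj2}),
\begin{equation}\label{soliton}
2i\lim_{k\to\infty}kN_{12}(k)=\frac{2ic_j}{1+|c_j|^2/4}=2(-1)^je^{2it+i\varphi_+}\sech\big(2(x-x_j)\big).
\end{equation}

\subsection{Final RH problem}\label{section final}
Define
\begin{equation}
R=\begin{cases}
SN^{-1},&\mbox{outside the three disks,}\\
SP_0^{-1}N^{-1},&\mbox{in $U_0$,}\\
T(k+i)^{n\sigma_3}Y^{-1}\widehat N^{-1},&\mbox{in $U_i$,}
\end{cases}
\end{equation}
and define $R$ in $U_{-i}$ by symmetry. Let $\Gamma$ be the union of $\Sigma$ and the three circles, oriented clockwise. This contour does not depend on $x$ or $t$.

\subsubsection*{RH problem for $R$}
\begin{itemize}
\item[(a)] $R$ is analytic and bounded in $\mathbb C\setminus\Gamma$.
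\item[(b)] $R_+=R_-(I+w)$ on $\Gamma$, where
\begin{align*}
&w=\bigO(\e),&&\mbox{on the three circles,}\\
&w=\bigO\big(|k|(X+|\ln|k||)e^{-t|k|^2}\big),&&\mbox{on $\Sigma\cap U_0$,}\\
&w=\widehat NK\widehat N^{-1},&&\mbox{on $(i,i+\eta/2)$,}
\end{align*}
$w$ is given by symmetry on $(-i,-i+\eta/2)$, and $w=\bigO(e^{-ct(1+|k|)})$ elsewhere.
\item[(c)] $R(k)\to I$ as $k\to\infty$.
\end{itemize}
Condition (b) collects (\ref{outer}), (\ref{cross}) and (\ref{match2}). Together with (\ref{K}), it implies
\begin{equation}\label{norms}
\|w\|_\infty\le C,\qquad\|w\|_{L^1}+\|w\|_{L^2}^2\le C\e.
\end{equation}
Let $C_wh=C_-(hw)$, where $C_-$ is the Cauchy projection on $L^2(\Gamma)$.

\begin{proposition}\label{prop inv}
If $b$ is small enough and $t$ is large enough, then $I-C_w$ is invertible on $L^2(\Gamma)$, with uniformly bounded inverse.
\end{proposition}
\begin{proof}
Write $w=w_1+w_2+w_3$. Here $w_1=\widehat N(i)K\widehat N(i)^{-1}$ on $(i,i+\eta/2)$ and $w_1=0$ elsewhere, and $w_2$ is its counterpart on $(-i,-i+\eta/2)$. Since $ze^{-3tz}\le1/t$, we have
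\[
\|w_3\|_\infty\le C\e+C\frac{X+\ln t}{\sqrt t}.
\]
The supports of $w_1$ and $w_2$ are a fixed distance apart, so that
\[
\|C_{w_1}C_{w_2}\|+\|C_{w_2}C_{w_1}\|\le C\|w_1\|_{L^2}\|w_2\|_{L^2}\le C/t.
\]
Next, let $D=\widehat N(i)\,{\rm diag}(\sqrt{\beta_1},\sqrt{\beta_2})$. By (\ref{K}), the function $\tilde w=D^{-1}w_1D$ satisfies $\|\tilde w\|_\infty\le C\sqrt{\beta_1\beta_2}$. As $D$ is constant, $C_{w_1}^2h=\big(C_{\tilde w}^2(hD)\big)D^{-1}$. Therefore, by (\ref{beta}),
\[
\|C_{w_1}^2\|\le C\|D\|\|D^{-1}\|\beta_1\beta_2\le C\max(\beta_1,\beta_2)\sqrt{\beta_1\beta_2}\le CX/t.
\]
The same bound holds for $w_2$. Each $C_{w_l}$ is uniformly bounded, so $\|C_w^2\|\le\frac12$ for small $b$ and large $t$. The inverse is $(I+C_w)(I-C_w^2)^{-1}$.
\end{proof}

By Liouville's theorem, $R-I$ is the Cauchy transform of $R_-w$. Hence $(I-C_w)(R_--I)=C_-w$, and $\|R_--I\|_{L^2}\le C\|w\|_{L^2}$. Along $\arg k=\frac\pi4$ we then have $R=I+R_1/k+o(1/k)$, with
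\begin{equation}\label{R1}
R_1=-\frac1{2\pi i}\int_\Gamma w\,dk+\bigO\big(\|w\|_{L^2}^2\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\geq 0$. By (\ref{norms}) and (\ref{R1}), $R_1=\bigO(\e)$. For large $k$ we have $T=RNB^{n\sigma_3}$. Condition (c) for $T$ and (\ref{soliton}) give
\[
u(x,t)=2(-1)^je^{2it+i\varphi_+}\sech\big(2(x-x_j)\big)+\bigO(\e).
\]
It remains to check that the other terms in (\ref{expansion}) are absorbed by the error. Since $x_j$ is nearest to $x$, (\ref{gap}) shows that $e^{-2|x-x_{j\pm1}|}=\bigO(X/t)$. Consecutive positions differ by at least $1$, so the other terms of the right train add up to $\bigO(X/t)$. The left train contributes $\bigO(t^{-3/2})$. The case $x<0$ follows by the reflection described in Section \ref{section Delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{center}]
For bounded $x$ no parametrix is needed near $\pm i$. We take $n=0$, $R=TP_0^{-1}$ in $U_0$, and $R=T$ elsewhere. By (\ref{W}) and (\ref{V}), the norms of $w$ on the two bars in $L^\infty$, $L^2$ and $L^1$ are $\bigO(t^{-1/2})$, $\bigO(t^{-1})$ and $\bigO(t^{-3/2})$. Estimate (\ref{cross}) holds with $X=\bigO(1)$, so $\Sigma\cap U_0$ contributes $\bigO(t^{-1}\ln t)$ to $\|w\|_{L^1}$. On $\partial U_0$,
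\[
w=\frac{m_1(\rho(4t)^{-i\nu})}{2\sqrt t\,k}+\bigO(t^{-1}).
\]
Thus $\|w\|_\infty\to0$ and $\|w\|_{L^2}^2=\bigO(t^{-1})$, and (\ref{R1}) applies. It gives
\[
u(x,t)=2i(R_1)_{12}=\frac{i\,m_1(\rho)_{12}\,(4t)^{i\nu}}{\sqrt t}+\bigO\left(\frac{\ln t}t\right).
\]
This is (\ref{decay}) with $A=4^{i\nu}\,i\,m_1(\rho)_{12}$.
\end{proof}

\end{document}
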